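# One Framework Suffices – a Short Proof for Network Design with Deadlines or Delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the theorem of Azar and Touitou (FOCS 2020) on online network design over a set of elements $\mathcal E$. It turns an offline $\gamma$-approximation into an $O(\gamma\log|\mathcal E|)$-competitive algorithm for deadlines, and a prize-collecting $\gamma$-approximation into such an algorithm for delay. The original proof designs and analyzes a separate framework for each model. We prove both parts with one algorithm, one charging argument and a short reduction. Without any modification, the algorithm also achieves the known guarantee in terms of the number of requests.

## 1 Introduction

In an online problem with deadlines, requests appear over time, and each must be served within its own time window. In a problem with delay, a request may wait arbitrarily long, but the algorithm pays for the wait. In both models, waiting is useful because requests are cheaper to serve together.

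In network design, requests are served by *transmitting* sets of priced elements. In Steiner forest, for example, the elements are edges, and a request asks for a path between two terminals. A transmission is momentary, so an element is paid for each time it is used. The algorithm is *clairvoyant*: it learns the deadline or delay function of a request on arrival.

Azar and Touitou [2] showed that every such problem reduces to its offline version with a logarithmic loss. This paper gives a simpler, self-contained proof of their theorem.

### 1.1 Our Results

Let $m=|\mathcal E|$ be the number of elements. Logarithms are in base 2. We prove the two parts of the main result of [2] (Theorems 2.1 and 4.1 there), with explicit constants.

1. A $\gamma$-approximation for the offline problem yields an $8\gamma(\lceil\log m\rceil+3)$-competitive algorithm for deadlines.
2. A $\gamma$-approximation for the offline prize-collecting problem yields a $\gamma(16\lceil\log m\rceil+50)$-competitive algorithm for delay.

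Both online algorithms are deterministic and run in polynomial time whenever the offline algorithm has these properties. In both bounds, $m$ can be replaced by $\min\{m,k\}$, where $k$ is the number of requests.

The applications of the theorem in [2], such as Steiner forest, Steiner network and multicut, therefore follow as before. Facility location is outside the model of the theorem. It is handled by additional arguments in [2], which we do not revisit.

The following table compares the two proofs.

| | In [2] | Here |
|---|---|---|
| Cheap elements | Bought in every service, with offline calls on modified costs | Discarded in one step of the analysis |
| Lower bound on OPT | Separate arguments for primary and charged services | One argument for all services |
| Delay | A second algorithm (investment counters, critical levels, time forwarding) and a second analysis | A reduction to the first algorithm |
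| Bound in $k$ | Modified algorithms, run with guesses for $k$ | The same algorithms |

### 1.2 Our Techniques

The **deadline framework** allows a request to miss its deadline for a penalty. As in [2], requests have levels, and a service handles requests in deadline order until it exhausts a budget exponential in its level.

We give every service of level $j$ a *witness*: a set of requests whose offline cost is at least $2^j/\gamma$. The windows of these requests lie between this service and the previous one of the same level. Services of a single level thus charge the optimum in disjoint time intervals. An element bought by the optimum matters at only $O(\log m)$ levels, which gives the theorem.

Each request lies in at most two witnesses, so penalties add no difficulty. The **delay framework** exploits this by cutting each delay function into small penalties with increasing deadlines.

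### 1.3 Related Work

Our algorithm is a pared-down version of the deadline algorithm of [2]. From that paper we take the levels, the budgeted scan by deadline, the separate treatment of the last scanned request, and the division of levels into three ranges relative to a given cost.

Three further ideas have counterparts in Touitou's work on online service with deadlines or delay [7]. That work raises leftover requests above the level of the service, charges the optimum in disjoint regions of space and time, and discards small scales in the analysis only. It retains the distinction between types of services and a separate algorithm for delay.

Gupta, Kumar and Panigrahi [5] reduced delay to deadlines with penalties, for paging in discrete time. Section 3 adapts their reduction to continuous delay with polynomial overhead. Our contribution is the uniform witness argument, and the observation that it accommodates penalties and hence makes a second framework unnecessary. We are not aware of another proof of the full theorem besides that of [2].

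An $O(\log k)$ bound for set aggregation was given earlier by Carrasco et al. [3], and the techniques of [2] were applied to joint replenishment by Chen et al. [4]. The logarithmic loss is nearly tight in general [6]. For aggregation on trees, bounds linear in the depth are known in both models [1]. None of these results is used in our proofs.

## 2 Model and Deadline Framework

The input consists of a set $\mathcal E$ of $m$ elements with nonnegative costs $c(e)$, and $k$ requests which arrive online. A request $q$ has a release time $r_q$ and a nonempty family $X_q\subseteq 2^{\mathcal E}$ which is closed under taking supersets. A set $S$ *satisfies* $q$ if $S\in X_q$. Transmitting $S$ is possible at any time, and costs $c(S)=\sum_{e\in S}c(e)$.

In the problem of *deadlines with penalties*, each request also has a deadline $d_q\ge r_q$ and a penalty $\pi_q\in[0,\infty]$, both revealed on release. The request is *served* if some transmission during its *window* $[r_q,d_q]$ satisfies it. Otherwise it is *missed*. A solution pays for its transmissions and for the penalties of missed requests. Ordinary deadlines are the case in which all penalties are infinite.

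In the offline problem, we are given a set of requests $Q$ and seek a single set $S$ minimizing

$$\operatorname{cost}(S,Q)=c(S)+\sum_{q\in Q:\ S\notin X_q}\pi_q .$$

Denote the minimum by $\operatorname{opt}(Q)$. This is the prize-collecting problem. When all penalties are infinite, it is the ordinary offline network design problem.

**Theorem 2.1.** *Given a $\gamma$-approximation for the offline problem, Algorithm 1 is $8\gamma(\lceil\log m\rceil+3)$-competitive for deadlines with penalties. It makes at most $2k$ calls to the approximation algorithm, and otherwise is deterministic and runs in polynomial time. For ordinary deadlines, an approximation for the ordinary offline problem suffices.*

**Remark 2.2.** As in [2], a randomized approximation algorithm is one whose approximation guarantee always holds and whose running time is bounded in expectation. Our competitive bounds then hold for every outcome of the random choices. A quasi-polynomial approximation algorithm yields a quasi-polynomial online algorithm.

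### 2.1 The Framework

**Calls to the approximation algorithm.** On a set of requests $Q$, the approximation algorithm returns a set $A(Q)$ and its value $v(Q)=\operatorname{cost}(A(Q),Q)\le\gamma\cdot\operatorname{opt}(Q)$. We let $A(\emptyset)=\emptyset$. Results of calls are stored and reused.

**Algorithm's description.** The algorithm keeps a set of *open* requests, each with an integer *level* $\ell_q$. A request stays open until it is explicitly closed, even if some transmission happens to serve it earlier. When several events occur at the same time, releases are handled first, and then deadlines, one at a time.

> **Algorithm 1: Deadlines with Penalties**
>
> **UponRequest**$(q)$
>
> 1. Compute $A(\{q\})$. If $v(\{q\})=0$, transmit $A(\{q\})$. Otherwise, open $q$ with level $\ell_q=\lfloor\log v(\{q\})\rfloor$.
>
> **UponDeadline**$(q)$, if $q$ is open
>
> 2. Let $j=\ell_q$. List the open requests of level at most $j$ by nondecreasing deadline, as $q_1=q,\ q_2,\dots,q_n$.
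> 3. Scan for the first index $p$ with $v(\{q_1,\dots,q_p\})\ge 2^{j+1}$. If there is none, let $p=n$.
> 4. Transmit $A(\{q_1,\dots,q_{p-1}\})\cup A(\{q_p\})$, and close $q_1,\dots,q_p$.
> 5. Raise the levels of $q_{p+1},\dots,q_n$ to $j+1$.

An execution of Lines 2–5 is a *service* $\lambda$. It has time $t_\lambda=d_q$, level $\ell_\lambda=j$, *trigger* $q$ and *batch* $B_\lambda=\{q_1,\dots,q_p\}$.

A service always closes its trigger. Hence no request stays open past its deadline, and the trigger can indeed be listed first. Note also that batches are disjoint, and that the level of a request never decreases.

### 2.2 Analysis

Let ALG denote the cost of the algorithm. Fix an optimal solution, and let OPT denote its cost. We compare both costs to $\sum_\lambda 2^{\ell_\lambda}$, where the sum is over all services.

#### *Definitions and Algorithm's Properties*

**Definition 2.3 (Witness and interval).** Let $\lambda$ be a service with trigger $q$.

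- If the level of $q$ was never raised, the *witness* of $\lambda$ is $W_\lambda=\{q\}$. Otherwise it is $W_\lambda=B_\mu$, where $\mu$ is the last service that raised the level of $q$. In this case $\ell_\mu=\ell_\lambda-1$.
- The *interval* of $\lambda$ is $I_\lambda=(s,t_\lambda]$, where $s$ is the time of the previous service of level $\ell_\lambda$. If there is no such service, $s=-\infty$.

By definition, services of the same level have disjoint intervals.

**Lemma 2.4.** *The witnesses have the following properties.*

1. *For every service $\lambda$, $\operatorname{opt}(W_\lambda)\ge 2^{\ell_\lambda}/\gamma$.*
2. *The window of every request in $W_\lambda$ is contained in $I_\lambda$.*
3. *Every request belongs to $W_\lambda$ for at most two services $\lambda$.*

*Proof.* Let $\lambda$ have level $j$ and trigger $q$. Let $\mu$ be as in Definition 2.3, if it exists.

(1) It suffices to show $v(W_\lambda)\ge2^j$. If $q$ still has its initial level, this follows from Line 1. Otherwise, $\mu$ listed $q$ without closing it, so its scan stopped by reaching the threshold $2^{\ell_\mu+1}=2^j$.

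(2) Let $w\in W_\lambda$. Either $w=q$, or $w$ preceded $q$ in the list of $\mu$. Thus $d_w\le d_q=t_\lambda$.

Now let $\lambda'$ be the previous service of level $j$; if there is none, we are done. By Lines 4 and 5,

$$\text{immediately after }\lambda',\text{ every open request has level greater than }j. \tag{$*$}$$

If $\mu$ exists, then $q$ is open with level $j$ from $\mu$ until $\lambda$, so $(*)$ implies that $\mu$ comes after $\lambda'$. In either case, $w$ is open with level at most $j$ at some moment after $\lambda'$, namely at the start of $\lambda$ or of $\mu$. Since levels never decrease, $(*)$ shows that $w$ was released after $\lambda'$. Releases are handled before deadlines, so $r_w>t_{\lambda'}$.

(3) A request $w$ is the trigger of at most one service, so it forms a witness of the first kind at most once. If $w$ is in a witness $W_\lambda$ of the second kind, then $W_\lambda$ is the unique batch containing $w$, and this determines $\ell_\lambda$. By (2), services of the same level have disjoint witnesses, so this also happens at most once. ∎

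#### *Upper-bounding* ALG

**Lemma 2.5.** $\mathrm{ALG}\le 4\sum_\lambda 2^{\ell_\lambda}$.

*Proof.* A request with $v(\{q\})=0$ is handled at no cost. Every other request is in the batch of one service, which occurs within its window.

Consider a service of level $j$. Since the families $X_q$ are closed under supersets, its transmission and the penalties of the missed requests in its batch cost at most

$$v(\{q_1,\dots,q_{p-1}\})+v(\{q_p\}).$$

The first term is less than $2^{j+1}$ by the choice of $p$. The second is less than $2^{j+1}$ because the initial level of $q_p$ was at most $j$. ∎

In particular ALG is finite, so no request of infinite penalty is missed.

#### *Lower-bounding* OPT

Write $L=\lceil\log m\rceil+3$.

**Lemma 2.6.** $\sum_\lambda 2^{\ell_\lambda}\le 2\gamma L\cdot\mathrm{OPT}$.

For $j\in\mathbb Z$, let $T_j=2^j/\gamma$. A service of level $j$ will charge the following amount to an element of cost $x$:

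$$\varphi_j(x)=\begin{cases}0 & \text{if } x\le T_j/(2m),\\ \min\{x,T_j\} & \text{otherwise.}\end{cases}$$

**Proposition 2.7.** *For every $x\ge0$, $\sum_{j\in\mathbb Z}\varphi_j(x)\le Lx$.*

*Proof.* The levels with $T_j\le x$ contribute a geometric series of sum at most $2x$. At most $\lceil\log m\rceil+1$ levels have $x<T_j<2mx$, and each contributes $x$. The remaining levels contribute nothing. ∎

*Proof of Lemma 2.6.* Fix a service $\lambda$ of level $j$. Let $U_\lambda$ be the set of elements that the optimum transmits during $I_\lambda$, and let $P_\lambda$ be the total penalty it pays for requests of $W_\lambda$.

By Lemma 2.4(2), $U_\lambda$ satisfies every request of $W_\lambda$ that the optimum serves. Together with Lemma 2.4(1), this gives

$$c(U_\lambda)+P_\lambda\ \ge\ \operatorname{opt}(W_\lambda)\ \ge\ T_j. \tag{1}$$

We claim that

$$\sum_{e\in U_\lambda}\varphi_j(c(e))+P_\lambda\ \ge\ T_j/2. \tag{2}$$

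If some $e\in U_\lambda$ costs at least $T_j$, its term alone suffices. Otherwise, passing from (1) to (2) only discards elements of cost at most $T_j/(2m)$. There are at most $m$ of them, so the loss is at most $T_j/2$.

Now sum (2) over all services. Each transmission of an element $e$ by the optimum falls in at most one interval of each level. By Proposition 2.7, it is charged at most $L\cdot c(e)$ in total. By Lemma 2.4(3), each penalty of the optimum is charged at most twice, and $2\le L$. Hence $\sum_\lambda 2^{\ell_\lambda}/(2\gamma)\le L\cdot\mathrm{OPT}$. ∎

*Proof of Theorem 2.1.* Lemmas 2.5 and 2.6 give $\mathrm{ALG}\le8\gamma L\cdot\mathrm{OPT}$.

Each release makes one call to the approximation algorithm, and a service that closes $p$ requests makes at most $p$ calls. This gives at most $2k$ calls. There are at most $k$ services, whose remaining work consists of sorting requests and taking unions. Finally, all calls are on subsets of the input, so for ordinary deadlines they are instances of the ordinary offline problem. ∎

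## 3 Delay Framework

In the delay model, a request $q$ has a continuous, nondecreasing delay function $D_q:[r_q,\infty)\to[0,\infty)$ which tends to infinity. Every request must be served. It is served by the first transmission that satisfies it at some time $t\ge r_q$, and the solution then pays $D_q(t)$ in addition to its transmission costs.

We may assume $D_q(r_q)=0$, since adding the same nonnegative constant to the cost of every solution preserves competitiveness. As in [2], we assume that the time at which delay reaches a given value can be computed.

**Theorem 3.1.** *Given a $\gamma$-approximation for the offline prize-collecting problem, there is a $\gamma(16\lceil\log m\rceil+50)$-competitive algorithm for the problem with delay. It makes $O(k^3)$ calls to the approximation algorithm, and otherwise is deterministic and runs in polynomial time.*

### 3.1 The Framework

**Slices.** Suppose that $q$ is the $h$-th request to arrive. We first compute a *fallback* set $F_q\in X_q$, by calling the approximation algorithm on $q$ alone with infinite penalty. (Any penalty above $\gamma\cdot c(\mathcal E)$ would also do.) If $c(F_q)=0$, we transmit $F_q$ immediately and ignore $q$ from then on. Otherwise, let

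$$M_q=h^2,\qquad \varepsilon_q=c(F_q)/M_q .$$

We create $M_q$ requests, called the *slices* of $q$. Each has release time $r_q$, family $X_q$ and penalty $\varepsilon_q$. The deadline of the $i$-th slice is

$$t_{q,i}=\min\{t: D_q(t)=i\,\varepsilon_q\}.$$

**Algorithm's description.** Run Algorithm 1 on the slices, and make every transmission that it makes. If a request $q$ is still unserved at time $t_{q,M_q}$, after Algorithm 1 has acted at that time, transmit $F_q$.

When Algorithm 1 calls the approximation algorithm, slices of the same request can be merged by adding their penalties. Each call is thus a prize-collecting instance on the original requests.

### 3.2 Analysis

Let ALG and OPT refer to the delay instance. Let $\mathrm{ALG}'$ and $\mathrm{OPT}'$ be the costs of Algorithm 1 and of the optimum on the instance of slices.

#### *Upper-bounding* ALG

**Lemma 3.2.** $\mathrm{ALG}\le2\,\mathrm{ALG}'+2\gamma\cdot\mathrm{OPT}$.

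*Proof.* Let $P_q$ be the total penalty that Algorithm 1 pays for the slices of $q$. Suppose that our algorithm serves $q$ at time $t$, and let $i$ be the first index with $t\le t_{q,i}$. Such an index exists because of the fallback.

No transmission in $[r_q,t)$ satisfies $q$, so its first $i-1$ slices are missed. Therefore

$$D_q(t)\le i\,\varepsilon_q\le P_q+\varepsilon_q .$$

If $F_q$ is transmitted, then all slices of $q$ were missed, and $c(F_q)=M_q\varepsilon_q=P_q$. Summing over the requests and adding the transmissions of Algorithm 1, we get $\mathrm{ALG}\le2\,\mathrm{ALG}'+\sum_q\varepsilon_q$.

The optimum transmits some set satisfying $q$, so $c(F_q)\le\gamma\cdot\mathrm{OPT}$. Hence

$$\sum_q\varepsilon_q\le\gamma\cdot\mathrm{OPT}\cdot\sum_{h\ge1}h^{-2}\le2\gamma\cdot\mathrm{OPT}.\qquad ∎$$

#### *Lower-bounding* OPT

**Lemma 3.3.** $\mathrm{OPT}'\le\mathrm{OPT}$.

*Proof.* Use the transmissions of the optimal delay solution for the instance of slices. If that solution serves $q$ at time $t$, it serves every slice of $q$ with deadline at least $t$. If $i\ge1$ slices have earlier deadlines, their penalties sum to $i\,\varepsilon_q=D_q(t_{q,i})\le D_q(t)$. ∎

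*Proof of Theorem 3.1.* By Lemma 3.2, Theorem 2.1 and Lemma 3.3,

$$\mathrm{ALG}\le16\gamma L\cdot\mathrm{OPT}'+2\gamma\cdot\mathrm{OPT}\le\gamma(16\lceil\log m\rceil+50)\cdot\mathrm{OPT}.$$

There are at most $k^3$ slices, so the bounds on calls and running time follow from Theorem 2.1. ∎

## 4 Request-Based Regime

The number of elements plays no role in the decisions of either algorithm. The guarantees in terms of the number of requests [2, Section 6] thus need only a small change in the analysis. Let $N\le k$ be the number of distinct families $X_q$ in the input.

**Theorem 4.1.** *The competitive ratios in Theorems 2.1 and 3.1 hold, for the same algorithms, with $m$ replaced by $\min\{m,N\}$.*

*Proof.* Slicing creates no new families, so it suffices to prove Lemma 2.6 with $N$ in place of $m$. Define $\varphi_j$ and $L$ using $N$. Proposition 2.7 still holds.

Fix a service $\lambda$ of level $j$, and consider the requests of $W_\lambda$ that the optimum serves. For each distinct family among them, choose one transmission of the optimum during $I_\lambda$ that belongs to this family. One exists by Lemma 2.4(2). The union of the chosen transmissions satisfies all these requests, so their total cost plus $P_\lambda$ is at least $T_j$.

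This is inequality (1) with at most $N$ whole transmissions in place of at most $m$ elements, and (2) follows in the same way. Each transmission is chosen by at most one service of each level, so the final summation is unchanged. ∎

## 5 Conclusions and Open Problems

Both frameworks of [2] follow from one property of a greedy algorithm: each service has an expensive witness, confined to the time since the previous service of its level.

It would be interesting to find an equally short treatment of facility location with delay, or of online service with delay [7]. Our proof does not cover them directly. In the former, the slices of a request would share a connection cost. In the latter, the cost of serving a request changes as the server moves.
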